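\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mf}{\mathfrak}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Deformed double current superalgebras and their universal $R$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

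\begin{document}
\maketitle

\begin{abstract}
We construct a universal $R$-matrix with two spectral parameters for the deformed double current superalgebra of any basic classical Lie superalgebra of rank at least two other than $\mf{psl}_{n|n}$, and we determine the parameters for which it exists. It intertwines a projective line of coproducts and glues them into a tensor product of modules placed at distinct points of the plane. We also prove the PBW theorem for these superalgebras, which include those of Guay, Jankovic and Ueda.
\end{abstract}

\section{Introduction}

Two theorems of Drinfeld \cite{Dr} underlie most uses of the Yangian of a simple Lie algebra $\g$. It is a flat deformation of $U(\g[u])$, and it has a universal $R$-matrix, which governs tensor products of modules placed at different points of the line. Deformed double current algebras \cite{Gu,GY} are the counterparts of Yangians for $\g[u,v]$. In type A they are Schur-Weyl dual to rational Cherednik algebras, and their modules describe line defects of five-dimensional Chern-Simons theory on $\mathbb{R}\times\C^2$ \cite{Co}. Guay, Jankovic and Ueda \cite{GJU} defined a version for $\mf{sl}_{m|n}$ and extended the Schur-Weyl duality to it. Our goal is to prove two-variable analogues of both of Drinfeld's theorems, for Lie algebras and Lie superalgebras alike.

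A line defect sits at a point of $\C^2$, so it should be possible to tensor modules placed at any distinct points $w_1,\dots,w_r$. For $\mf{gl}_n$, Gaiotto, Rap\v{c}\'ak and Zhou \cite{GRZ} found a meromorphic coproduct. It singles out the coordinate $u$ and has a pole whenever two of the points have the same $u$-coordinate. We construct, in all types, such a coproduct $\Delta_\ell$ for every non-zero linear form $\ell$ on $\C^2$. Our main result, Theorem \ref{main}, is that the $\Delta_\ell$ are conjugate to one another by canonical elements $\R_{\ell',\ell}$, provided that an explicit constant $\omega$ is non-zero. These elements are the parallel transport of a connection on $\mathbb{P}^1$ whose monodromy turns out to be trivial, and they are compatible with the fusion of points. For two points with difference $(w',w'')$, in terms of the Casimir tensor $\Omega$, the deformation parameter $\kappa$ and a central element $Z$,
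\[
\R_{v,u}=1+\kappa\,\frac{\Omega-\omega^{-1}Z\ot Z}{w'w''}+\cdots .
\]
The condition on $\omega$ is necessary if $\kappa\neq0$ (Proposition \ref{sharp}). Like Drinfeld's $R$-matrix, $\R$ is a formal series at infinity, and we make no claim of convergence. Each $\Delta_\ell$ is already symmetric, and $\R$ satisfies cocycle equations in place of the Yang-Baxter equation. Twists between coproducts are known for Yangians \cite{GTW}, and families of coproducts indexed by slopes for quantum loop algebras \cite{Ne}. The $R$-matrices of \cite{IJZ} describe the crossing of a line with a surface defect and are different objects. We know of no earlier construction of $\R$, even for $\mf{sl}_n$.

Section \ref{secL} gives a presentation of the universal central extension of $\g[u,v]$. In Section \ref{secD} we deform it and prove the PBW theorem, Theorem \ref{PBW}. For $\mf{sl}_n$ and $\mf{gl}_n$ such theorems are in \cite{Gu,Ka,GRZ}, and there is one for the affine super Yangian of $\mf{sl}_{m|n}$ at equal parameters in \cite{VS}. Theorem \ref{GJU} identifies our superalgebra of $\mf{sl}_{m|n}$ with that of \cite{GJU}, which is therefore flat. Outside type A we have no Cherednik algebra at our disposal, and spin Calogero-Moser operators take its place. The coproducts and the $R$-matrix are the subject of Section \ref{secR}. In the last section we deduce that these Calogero-Moser systems have commuting integrals and formal joint eigenfunctions (Theorem \ref{CM}). They include the models of Cramp\'e \cite{Cr} and Oshima \cite{Os}.

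\section{Lie superalgebras}\label{secL}

This section fixes our conventions and describes the Lie superalgebra to be deformed.

\subsection{Notation}\label{notation}

Let $\g$ be a simple Lie superalgebra of basic classical type \cite{Kac}, Lie algebras included. We assume that its Cartan subalgebra $\mf h$ has dimension at least two and that $\g\not\cong\mf{psl}_{n|n}$. It has a non-degenerate even supersymmetric invariant form $(\cdot,\cdot)$, of which every invariant bilinear form is a multiple. The possibilities and our normalizations are as follows.
\begin{enumerate}
\item $\g=\mf{sl}_{m|n}$ with $m\neq n$, and $(x,y)=\str(xy)$.
\item $\g=\mf{osp}_{M|2n}$, and $(x,y)=\frac12\str(xy)$.
\item $\g=D(2,1;\alpha)$, with roots $\pm2\epsilon_i$ and $\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$. The $\epsilon_i$ are orthogonal, and the numbers $\sigma_i=(2\epsilon_i,2\epsilon_i)$ are non-zero with sum zero.
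\item $\g$ is in the table below. Let $\theta$ be the highest root if $\g$ is a Lie algebra, and a root of the summand $\mf{sl}_2$ of the even part otherwise. We take $(\theta,\theta)=2$ and let $\mf k$ be the centralizer of the $\mf{sl}_2$ attached to $\theta$. The Killing forms of $\g$ and $\mf k$ are $2h^\vee(\cdot,\cdot)$ and $2h^\vee_{\mf k}(\cdot,\cdot)$.
\end{enumerate}
\[
\begin{array}{c|ccccccc}
\g&G_2&F_4&E_6&E_7&E_8&G(3)&F(4)\\ \hline
\mf k&\mf{sl}_2&\mf{sp}_6&\mf{sl}_6&\mf{so}_{12}&E_7&G_2&\mf{so}_7\\
h^\vee&4&9&12&18&30&-3/2&-2\\
h^\vee_{\mf k}&2/3&4&6&10&18&-3&-10/3
\end{array}
\]
In every column,
\begin{equation}\label{hk}
h^\vee-h_{\mf k}^\vee=h^\vee/3+2 .
\end{equation}

Except in Subsection \ref{subGJU}, formulas are written as if all elements were even, the signs being supplied by the Koszul rule. We write $\{x,y\}=xy+yx$, and a subscript indicates a tensor factor. Let $\Omega=\sum_be_b\ot e^b$ be the Casimir tensor, and set
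\[
T(x,y)=\sum_b[x,e_b]\ot[e^b,y]\in\g\ot\g,\qquad S(x,y)=\frac14\sum_b\{[x,e_b],[e^b,y]\}\in U(\g).
\]
The flip takes $T(x,y)$ to $T(y,x)$, so $S$ is symmetric. For $\g=\mf{sl}_{m|n}$ we fix $\gamma\in\C$ and use the matrix product to define
\[
x*y=\gamma\Big(xy+yx-\frac{2(x,y)}{m-n}\,I\Big)\in\g .
\]
In the other cases $\gamma=0$ and $x*y=0$. The form $(x*y,z)$ is invariant and totally symmetric.

\subsection{The double current Lie superalgebra}

Let $\Lambda=\C u\oplus\C v$ be the space of linear forms on $\C^2$, with the symplectic form $\langle u,v\rangle=1$. Let $\LL$ be the direct sum of $\g\ot\C[u,v]$ and a central copy of $\C[u,v]$, whose elements we denote by $x(f)$ and $C(f)$, with the bracket
\[
[x(f),y(g)]=[x,y](fg)+(x,y)\,C(f_ug_v-f_vg_u).
\]
This is the universal central extension of $\g[u,v]$ \cite[Theorem 4.7]{IK}. It is graded by $\deg x(f)=\deg f$ and $\deg C(f)=\deg f+2$. Put $Z=C(1)$.

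\begin{proposition}\label{pres}
The Lie superalgebra $\LL$ is generated by $Z$ and by elements $x$, $x(\ell)$, linear in $x\in\g$ and $\ell\in\Lambda$, subject to the following relations:
\begin{gather}
\text{for each $\ell$, the map $x\mapsto x$, $x\ot s\mapsto x(\ell)$ extends to a homomorphism from $\g[s]$},\label{cur}\\
[x(u),y(v)]+[y(u),x(v)]=2(x,y)Z.\label{rel0}
\end{gather}
\end{proposition}

\begin{proof}
Let $\LL'$ have this presentation. It is graded, $GL(\Lambda)$ acts on it, and the natural map $\LL'\to\LL$ is onto and is bijective in degrees $0$ and $1$. The image $x(\ell^k)$ of $x\ot s^k$ is polynomial in $\ell$, and polarization defines $x(f)\in\LL'$ for all $f$. By \eqref{rel0}, $\LL'_r=[\LL'_1,\LL'_{r-1}]$ for $r\ge2$. Assume that the map is bijective in degrees less than $r$.

We claim that $[y(\ell),C(f)]=0$ in $\LL'_r$ when $\deg f=r-3$. Choose $h,h'\in\mf h$ with $(h,h)=1$, $(h,h')=0$ and $h'\ne0$. Then $C(f)=[h(u),h(g)]$ with $g_v=f$, and $h'(\ell)$ commutes with $h(u)$ and $h(g)$ by induction. So the claim holds for $y=h'$, and the elements $y$ for which it holds form an ideal. This proves the claim. It follows that $[x(u^i),C(f)]=0$ in $\LL'_r$ for all $i\ge1$.

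Thus $\LL'_r$ is a quotient of $(\g\ot\Lambda)\ot(\g\ot S^{r-1}\Lambda)$, and its highest weight vectors for $GL(\Lambda)$ have degree $0$ or $1$ in $v$. It suffices to prove injectivity in these two degrees. Degree $0$ is covered by \eqref{cur}. For $i+j=r$ with $i,j\ge1$, set
\[
\phi_i(x,y)=\tfrac1i\big([x(u^i),y(u^{j-1}v)]-[x,y](u^{r-1}v)\big).
\]
These elements and the $x(u^{r-1}v)$ span the part of degree $1$ in $v$. We are done if $\phi_i(x,y)=(x,y)\phi$ for a single element $\phi$.

Take $\ell=u+sv$ in $[x(\ell^i),y(\ell^j)]=[x,y](\ell^r)$. The coefficient of $s$ gives
\begin{equation}\label{phisym}
\phi_i(x,y)=\phi_{r-i}(y,x).
\end{equation}
Together with \eqref{rel0}, this settles $r=2$. For $r\geq3$, let $i+j+k=r$ with $i,j,k\ge1$. The Jacobi identity for $x(u^i)$, $y(u^j)$, $z(u^{k-1}v)$, the claim and \eqref{phisym} give
\[
(i+j)\,\phi_k(z,[x,y])=i\,\phi_i(x,[y,z])+j\,\phi_j(y,[z,x]).
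\]
Add $k\,\phi_k(z,[x,y])$ to both sides. The right-hand side becomes cyclically symmetric, so $\phi_i(x,[y,z])=\phi_k(z,[x,y])$. Since $\g$ is perfect, $\phi_i=\phi_1$ for $i\le r-2$. Moreover, $\phi_1(x,[y,z])$ is totally skew. Hence $\phi_1([x,y],[z,w])=\phi_1(w,[[x,y],z])$ is skew in each of the two pairs, and its cyclic sum over $x,y,z$ vanishes. As for a curvature tensor, it is then unchanged when the pairs are exchanged. So $\phi_1$ is symmetric and invariant, that is, $\phi_1(x,y)=(x,y)\phi$. The remaining case $i=r-1$ follows from \eqref{phisym}.
\end{proof}

\section{Deformed double current superalgebras}\label{secD}

For simple Lie algebras of rank at least three, Guay and Yang \cite{GY} deformed the bracket of two currents by the expression $S$. We use the same deformation for every $\g$, and we prove that it is flat by constructing a faithful family of representations.

\subsection{Definition and PBW theorem}

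\begin{definition}
Let $\kappa\in\C$. The deformed double current superalgebra $\D=\D_{\kappa,\gamma}(\g)$ is the associative superalgebra generated by $Z$ and by elements $x$, $x(\ell)$, linear in $x\in\g$ and $\ell\in\Lambda$, subject to \eqref{cur} and
\begin{equation}\label{rel}
[x(u),y(v)]+[y(u),x(v)]=2\big(\kappa S(x,y)+x*y+(x,y)Z\big).
\end{equation}
\end{definition}

Define $x(f)\in\D$ by polarization, as before. Then \eqref{rel} becomes
\begin{equation}\label{rel2}
[x(\ell),y(\ell')]=[x,y](\ell\ell')+\langle\ell,\ell'\rangle\big(\kappa S(x,y)+x*y+(x,y)Z\big).
\end{equation}
The group $SL(\Lambda)$ acts on $\D$ by automorphisms. We denote by $E$ the derivation of $\D$ induced by the element $u\mapsto v$, $v\mapsto0$ of $\mf{sl}(\Lambda)$. Let $F_\bullet\D$ be the filtration in which $x$, $x(\ell)$ and $Z$ have degrees $0$, $1$ and $2$. Proposition \ref{pres} provides a surjection $U(\LL)\to\gr\D$.

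\begin{theorem}\label{PBW}
For all $\kappa$ and $\gamma$, the map $U(\LL)\to\gr\D$ is an isomorphism.
\end{theorem}

For $\kappa=\gamma=0$ this is Proposition \ref{pres}. From now on we assume that $(\kappa,\gamma)\ne(0,0)$. The proof takes up the next three subsections.

\subsection{Minimal modules}

The following relation is of the kind that defines the Joseph ideal \cite{Jo}. See \cite{CSS} for the orthosymplectic analogues of that ideal.

\begin{definition}
A faithful $\g$-module $V$ is minimal, with constants $a\in\C$ and $\zeta\in\C^\times$, if
\begin{equation}\label{min}
\kappa S(x,y)+x*y+\frac a2\{x,y\}+(x,y)\zeta=0\quad\text{on $V$, for all $x,y\in\g$.}
\end{equation}
\end{definition}

\begin{proposition}\label{exist}
There is a minimal module for which $\omega=a\zeta$ has the value below, where $t=2\gamma+\kappa(m-n)/2$.
\[
\begin{array}{c|cccc}
\g&\mf{sl}_{m|n}&\mf{osp}_{M|2n}&D(2,1;\alpha)&\text{other types}\\ \hline
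\omega&t\big(\kappa-\frac{t}{m-n}\big)&\frac{\kappa^2}2(M-2n-4)&\frac{\kappa^2}{16}\sigma_1\sigma_2\sigma_3&\frac{\kappa^2}{36}h^\vee(h^\vee+6)
\end{array}
\]
\end{proposition}

\begin{proof}
For $\mf{sl}_{m|n}$, we may compute $S$ with the Casimir tensor of $\mf{gl}_{m|n}$, which satisfies $\sum_be_bXe^b=\str X$ for every matrix $X$. On $\C(m|n)$ and on its dual, this gives $S(x,y)=\frac{m-n}4\{x,y\}+\frac12(x,y)$. So \eqref{min} holds on these two modules with
\[
(a,\zeta)=\Big(-t,\ \frac t{m-n}-\kappa\Big)\quad\text{and}\quad(a,\zeta)=\Big(t-\kappa(m-n),\ -\frac t{m-n}\Big)
\]
respectively. At least one of the two values of $\zeta$ is non-zero.

For $\mf{osp}_{M|2n}$ we have $\sum_be_bXe^b=\str X-X^*$, where $X^*$ is the adjoint of $X$. Hence $S(x,y)=\frac{M-2n-4}4\{x,y\}+(x,y)$ on $\C(M|2n)$, and we can take $a=-\kappa(M-2n-4)/2$ and $\zeta=-\kappa$.

In the remaining cases, rescaling $a$ and $\zeta$ reduces us to $\kappa=1$. We use a highest weight module. Let $\xi\in\mf h$ define a $\mathbb{Z}$-grading $\g=\bigoplus\g_j$ such that $\nu=(\xi,\xi)\neq0$ and $\g_0=\C\xi\oplus\mf k$ with $\mf k$ simple. Let $\mu\ne0$, and let $V$ be the simple quotient of the module induced from the character $\mu(\xi,\cdot)$ of $\g_{\ge0}$. It is faithful, since it is not trivial. Let $\varphi\in U(\g)^*$ be the matrix coefficient of its highest weight vector.

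The left-hand sides of \eqref{min} span an $\ad\g$-stable subspace $J$ of $U(\g)$. It suffices to show that $\varphi(J)=0$. Indeed, $\varphi$ then vanishes on the two-sided ideal $U(\g)J=U(\g_{<0})JU(\g_{\ge0})$, so $U(\g)JV$ is a proper submodule of $V$.

We have $\varphi(\{x,y\})=(\Phi x,y)$, where $\Phi x=\mu|j|x+2\mu^2(\xi,x)\xi$ for $x\in\g_j$. Therefore the condition $\varphi(J)=0$ reads
\begin{equation}\label{cond}
\str(\Phi\,\ad x\,\ad y)+2a(\Phi x,y)+4(x,y)\zeta=0\qquad(x\in\g_j,\ y\in\g_{-j},\ j\ge0).
\end{equation}
Put $A_i=\str_{\g_i}(\ad x\,\ad y)$. Elements of $\mf k$ have supertrace zero on each $\g_i$. So \eqref{cond} holds for $x=\xi$ and $y\in\mf k$, while for $j>0$
\begin{equation}\label{rec}
A_i-A_{i+j}=\str_{\g_i}\ad[x,y]=\frac{ij}\nu(x,y)\sdim\g_i,\qquad \str(\Phi\,\ad x\,\ad y)=\mu\sum_i|i|A_i+2\mu^2j^2(x,y).
\end{equation}

If $\g$ is in the table of Subsection \ref{notation}, let $\xi$ be the coroot of $\theta$, so that $\nu=2$. The grading has $|j|\le2$, with $\g_{\pm2}$ even of dimension one and $\sdim\g_{\pm1}=2h^\vee-4$. For $x,y\in\mf k$, comparing Killing forms gives $A_{\pm1}=(h^\vee-h_{\mf k}^\vee)(x,y)$. Take $a=1$. By \eqref{hk} and \eqref{rec}, condition \eqref{cond} says that $-4\zeta/\mu$ is equal to
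\[
2h^\vee/3+4\quad(x,y\in\mf k),\qquad h^\vee+4+2\mu\quad(j=1),\qquad 2h^\vee+4+8\mu\quad(j=2\text{ or }x=y=\xi).
\]
All three hold for $\mu=-h^\vee/6$ and $\zeta=h^\vee(h^\vee+6)/36\neq0$.

For $D(2,1;\alpha)$, define $\xi$ by $\epsilon_1(\xi)=\epsilon_2(\xi)=\frac12$ and $\epsilon_3(\xi)=0$. Then $|j|\le1$, $\sdim\g_{\pm1}=0$, $\mf k\cong\mf{sl}_{2|1}$ and $\nu=-\sigma_3/(\sigma_1\sigma_2)$. Evaluating on the coroot of $2\epsilon_3$ shows that $A_{\pm1}=-\frac{\sigma_3}2(x,y)$ for $x,y\in\mf k$. Condition \eqref{cond} becomes
\[
4\zeta=\mu\sigma_3\quad(x,y\in\mf k),\qquad 4\zeta=-2\mu(\mu+a)\quad(j=1),\qquad \zeta=-a\mu^2\nu\quad(x=y=\xi).
\]
A solution is $a=\sigma_1/2$, $\mu=\sigma_2/2$, $\zeta=\sigma_2\sigma_3/8$.
\end{proof}

We fix such a module $V$ for the rest of the paper.

\subsection{Calogero-Moser representations}

Let $B$ be the image of $U(\g)$ in $\End(V)$. Let $W_N$ be the algebra generated by commuting elements $z_1,\dots,z_N$, the inverses of $z_{ij}=z_i-z_j$ for $i\neq j$, and commuting elements $p_1,\dots,p_N$ with $[p_i,z_j]=a\delta_{ij}$. Set $P_N=B^{\ot N}\ot W_N$ and $P_0=\C$.

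There is a derivation $\delta_0$ of $P_N$ that kills $B^{\ot N}$ and satisfies
\[
\delta_0(z_i)=p_i,\qquad\delta_0(p_i)=2\kappa\zeta\sum_{j\ne i}z_{ij}^{-3}.
\]
For $a=0$ this is clear because $W_N$ is commutative. For $a\ne0$ it is the inner derivation given by $\sum p_i^2/2a+(\kappa\zeta/a)\sum_{i<j}z_{ij}^{-2}$. Put $\delta=\delta_0-\kappa\ad\big(\sum_{i<j}\Omega_{ij}z_{ij}^{-2}\big)$. If $a\ne0$, then $\delta=\ad H_N$ with
\begin{equation}\label{ham}
H_N=\frac1{2a}\sum_ip_i^2+\kappa\sum_{i<j}\frac{\zeta/a-\Omega_{ij}}{z_{ij}^2}.
\end{equation}
Currents of the following shape appear in \cite{BGHP} for $\mf{gl}_n$ and in \cite{Cr,Os} for the orthosymplectic series.

\begin{proposition}\label{rep}
There is a homomorphism $\pi_N:\D\to P_N$ with $\pi_N(Z)=N\zeta$ and
\[
\pi_N(x)=\sum_ix_i,\qquad\pi_N(x(u))=\sum_ix_iz_i,\qquad\pi_N(x(v))=\sum_ix_ip_i+\kappa\sum_{i<j}\frac{[x_i,\Omega_{ij}]}{z_{ij}}.
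\]
It satisfies $\pi_NE=\delta\pi_N$.
\end{proposition}

\begin{proof}
Call the last two right-hand sides $K(x)$ and $Q(x)$. We first check \eqref{rel}. The terms of $[K(x),Q(y)]+[K(y),Q(x)]$ in the $i$-th factor alone give $-a\{x_i,y_i\}$, as \eqref{min} requires. For a pair $i<j$, write $x_iz_i+x_jz_j=x_iz_{ij}+(x_i+x_j)z_j$. The contribution of the second summand is skew in $x,y$ and cancels. The first contributes $\kappa\big(T(x,y)+T(y,x)\big)_{ij}$, which is the corresponding term of $2\kappa S(x,y)$.

Clearly $\delta(\sum x_i)=0$ and $\delta K(x)=Q(x)$. We claim that $\delta Q(y)=0$. This element is a sum of terms indexed by pairs and by triples of particles. For the pair $\{1,2\}$, the terms containing $p_1-p_2$ cancel, and there remains $\kappa z_{12}^{-3}$ times
\begin{equation}\label{two}
\kappa[\Omega,[\Omega,y_1]]-a\{\Omega,y_1-y_2\}+2\zeta(y_1-y_2).
\end{equation}
Use the identity $[X\ot X',Y\ot Y']=\frac12\{X,Y\}\ot[X',Y']+\frac12[X,Y]\ot\{X',Y'\}$ and the invariance of $\Omega$. Since $\Omega$ is symmetric and $[\Omega,y_1]$ is skew, we get
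\[
[\Omega,[\Omega,y_1]]=-2\sum_b\big(S(e_b,y)\ot e^b-e^b\ot S(e_b,y)\big).
\]
So \eqref{two} equals $-2(Y-Y_{21})+2\zeta(y_1-y_2)$, where $Y=\sum_b\big(\kappa S(e_b,y)+\frac a2\{e_b,y\}\big)\ot e^b$. By \eqref{min}, $Y=-\sum_b(e_b*y)\ot e^b-\zeta y_2$. The sum here is a symmetric tensor, so \eqref{two} vanishes.

For the triple $\{1,2,3\}$, let $\Gamma=[\Omega_{12},\Omega_{13}]$, an invariant and totally skew tensor. We have $[\Omega_{ij},[\Omega_{ik},y_i]]=-\mathrm{sgn}(ijk)[\Gamma,y_k]$. The contribution of the triple is therefore
\[
-\kappa^2\sum_{(i,j,k)}\mathrm{sgn}(ijk)\frac{[\Gamma,y_k]}{z_{ij}^2z_{ik}}=\kappa^2\,\frac{[\Gamma,y_1+y_2+y_3]}{z_{12}z_{13}z_{23}}=0,
\]
where the sum runs over the permutations of $(1,2,3)$. This proves the claim.

Relation \eqref{cur} holds for $\ell=u$, with $x\ot s^k\mapsto\sum x_iz_i^k$. The homomorphism $\exp(s\delta):P_N\to P_N[[s]]$ fixes $\sum x_i$ and sends $K(x)$ to $K(x)+sQ(x)$. So \eqref{cur} holds for $\ell=u+sv$. Since the relations of the current algebra are homogeneous, it holds for all $\ell$. The identity $\pi_NE=\delta\pi_N$ has been checked on generators.
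\end{proof}

\subsection{Proof of the PBW theorem}\label{subPBW}

Let $\A$ be the image of $\D$ in $\prod_{N\ge0}P_N$, with the induced filtration. We use a coproduct on $\A$ to reduce the theorem to a statement about primitive elements. This is a familiar device for Yangians; compare \cite{VS}.

Let $w=(w_1,\dots,w_r)$ be points of $\C^2$, let $w_{ij}=w_i-w_j$, and let $\ell\in\Lambda$ satisfy $\ell(w_{ij})\ne0$ for $i\neq j$. Let $\eps$ be a formal variable; we think of the points as being $w_i/\eps$. For $X,Y\in\g$, define the series $(X\ot Y)[\ell_{ij}^{-k}]$ as follows. Expand
\[
\big(\eps^{-1}\ell(w_{ij})+s-s'\big)^{-k}
\]
in powers of $\eps$, and replace $s^bs'^c$ by $X(\ell^b)_i\,Y(\ell^c)_j$. We extend this notation linearly to $\g\ot\g$. Consider the formulas
\begin{equation}\label{cop}
\begin{gathered}
\Delta_\ell(x)=\sum_ix_i,\qquad\Delta_\ell(Z)=\sum_iZ_i,\\
\Delta_\ell(x(\ell'))=\sum_i\big(x(\ell')_i+\eps^{-1}\ell'(w_i)x_i\big)+\kappa\langle\ell,\ell'\rangle\sum_{i<j}\big([x\ot1,\Omega]\big)[\ell_{ij}^{-1}].
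\end{gathered}
\end{equation}
We write $\Delta_\ell(w)$ when the points need to be shown.

\begin{lemma}\label{copA}
For $\ell=u$, the formulas \eqref{cop} define a homomorphism $\A\to\A^{\ot r}((\eps))$.
\end{lemma}

\begin{proof}
Divide $N=N_1+\dots+N_r$ particles into $r$ consecutive groups. Adding $u(w_i)/\eps$ to the variables $z$ and $v(w_i)/\eps$ to the variables $p$ of the $i$-th group defines a homomorphism
\[
\iota_w:P_N\to(P_{N_1}\ot\dots\ot P_{N_r})((\eps)).
\]
On generators we have
\begin{equation}\label{iota}
\iota_w\circ\pi_N=(\pi_{N_1}\ot\dots\ot\pi_{N_r})\circ\Delta_u .
\end{equation}
The lemma follows, because the maps $\pi_{N_1}\ot\dots\ot\pi_{N_r}$ separate the elements of $\A^{\ot r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PBW}]
Let $I$ be the kernel of $U(\LL)\to\gr\D\to\gr\A$. We show that $I=0$.

Apply Lemma \ref{copA} with $r=2$, $w_1=(1,0)$ and $w_2=0$, and give $\eps$ degree $-1$. Then $\Delta_u$ preserves the filtrations, and the last sum in \eqref{cop} has degree at most $-1$. Hence the coefficient of $\eps^0$ in $\Delta_u$ is a filtered map $\A\to\A\ot\A$, and its associated graded map is induced by the standard coproduct of $U(\LL)$. So $I$ is a coideal, the counit being $\pi_0$. A non-zero element of a coideal that has minimal degree in the PBW filtration of $U(\LL)$ is primitive, and hence lies in $\LL$. It is thus enough to prove that $I\cap\LL=0$.

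The derivations $\sum\partial/\partial z_i$ and $\sum\partial/\partial p_i$ preserve $\A$ and lower its filtration by one. They induce $\partial_u$ and $\partial_v$ on $\LL$, so the graded subspace $I\cap\LL$ is stable under $\partial_u$ and $\partial_v$. If it is not zero, it meets their joint kernel $\g\oplus\C Z$.

Now $I\cap\g=0$ because $V$ is faithful. By the coideal argument, $U(\g)\to F_0\A$ is then an isomorphism. Suppose that $Z\in I$, so that the image of $Z$ lies in $F_1\A$. The automorphism $z\mapsto-z$, $p\mapsto-p$ fixes $Z$ and $\g$ and changes the sign of $x(\ell)$, so this image lies in $F_0\A=U(\g)$. It is primitive by \eqref{cop}, hence an element of $\g$ acting on $V$ by the scalar $\zeta\ne0$. This is impossible, as $\g$ has trivial centre. So $I=0$.
\end{proof}

The proof also shows that $\D=\A$, that is, the representations $\pi_N$ are jointly faithful.

\subsection{The case of $\mf{sl}_{m|n}$}\label{subGJU}

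Let $m\ne n$ and $m+n\ge5$. The superalgebra $\D^{\mathrm{GJU}}_{t,\kappa}$ of \cite[Definition 6.7]{GJU} has generators $E_{ij}$, $\mathsf k(E_{ij})$, $\mathsf q(E_{ij})$ for $i\ne j$. Its relations deform a presentation of the Steinberg Lie superalgebra of $\C[u,v]$ \cite[Proposition 6.4]{GJU}, which is isomorphic to $\LL$ \cite[Theorem 6.3]{GJU}. We take the undeformed relations to be all those of that proposition, as is intended in \cite{GJU}. In particular they include $[\mathsf k(E_{ij}),E_{jk}]=\mathsf k(E_{ik})$ and its analogue for $\mathsf q$. The two deformed relations are
\begin{align}
[\mathsf k(E_{ij}),\mathsf q(E_{kl})]&=-\kappa(-1)^{|i||j|+|i||k|+|j||k|}E_{kj}E_{il},\label{G1}\\
[\mathsf k(E_{ij}),\mathsf q(E_{jk})]-[\mathsf q(E_{il}),\mathsf k(E_{lk})]&=tE_{ik}-\kappa\big((-1)^{|j|}E_{jj}+(-1)^{|l|}E_{ll}\big)E_{ik}+\kappa\Sigma_{ik}.\label{G2}
\end{align}
Here $\Sigma_{ik}=\sum_e(-1)^{|e|+(|e|+|k|)(|i|+|e|)}E_{ek}E_{ie}$. In \eqref{G1}, $i\ne j\ne k\ne l\ne i$. In \eqref{G2}, $i,j,k$ are distinct and so are $i,k,l$.

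\begin{theorem}\label{GJU}
If $t=2\gamma+\kappa(m-n)/2$, then $\mathsf k(x)\mapsto x(u)$, $\mathsf q(x)\mapsto x(v)$ defines an isomorphism $\D^{\mathrm{GJU}}_{t,\kappa}\to\D_{\kappa,\gamma}(\mf{sl}_{m|n})$. In particular, $\gr\D^{\mathrm{GJU}}_{t,\kappa}\cong U(\LL)$ for all $t$ and $\kappa$.
\end{theorem}

\begin{proof}
The undeformed relations follow from \eqref{cur}. Let $P=\sum(-1)^{|j|}E_{ij}\ot E_{ji}$. With the Koszul rule, $T(x,y)=(xy\ot1+1\ot yx-x\ot y-y\ot x)P$. For the indices of \eqref{G1} and \eqref{G2} respectively, this gives
\begin{align*}
S(E_{ij},E_{kl})&=-(-1)^{|i||j|+|i||k|+|j||k|}E_{kj}E_{il},\\
S(E_{ij},E_{jk})&=-(-1)^{|j|}E_{jj}E_{ik}+\tfrac12\Sigma_{ik}+\tfrac{m-n}4E_{ik}.
\end{align*}
Since $E_{ij}*E_{kl}=0$ and $E_{ij}*E_{jk}=\gamma E_{ik}$, both deformed relations follow from \eqref{rel2}. We obtain filtered surjections whose graded composite $U(\LL)\to\gr\D^{\mathrm{GJU}}_{t,\kappa}\to\gr\D$ is the isomorphism of Theorem \ref{PBW}. Hence both maps are bijective.
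\end{proof}

\section{Coproducts and the universal $R$-matrix}\label{secR}

For $\mf{gl}_n$, a coproduct of the form \eqref{cop} with $\ell=u$ is due to \cite{GRZ}. In this section we let $\ell$ vary.

\subsection{A projective line of coproducts}

We need lifts to $\D$ of the central elements of $\LL$.

\begin{lemma}
For $k\geq0$ there are elements $\rho(\ell^k)\in\D$, homogeneous polynomials of degree $k$ in $\ell$ and equivariant under $SL(\Lambda)$, such that $\rho(1)=Z$ and $\pi_N\rho(u^k)=\zeta\sum_iz_i^k$.
\end{lemma}

\begin{proof}
Take $h\in\mf h$ with $(h,h)=1$ and set
\[
\rho(u^k)=-(h*h)(u^k)-\frac1{k+1}\Big([h(v),h(u^{k+1})]+\frac\kappa2\sum_{i+j=k}\sum_b[h,e_b](u^i)\,[e^b,h](u^j)\Big).
\]
We have
\[
\pi_N[h(v),h(u^{k+1})]=(k+1)a\sum_ih_i^2z_i^k-\kappa\sum_{i<j}T(h,h)_{ij}\frac{z_i^{k+1}-z_j^{k+1}}{z_{ij}}.
\]
So the terms of $\pi_N\rho(u^k)$ that involve two particles cancel, and the others add up to $\zeta\sum z_i^k$ by \eqref{min}. The element $\rho(u^k)$ has weight $k$ and is fixed by $u\mapsto u$, $v\mapsto v+su$. It is therefore a highest weight vector for $SL(\Lambda)$, and $\rho(g(u)^k)=g\cdot\rho(u^k)$ defines the required polynomial.
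\end{proof}

From now on we allow the symbol $\rho$ in place of an element of $\g$ in $X(f(\ell))$ and in $(X\ot Y)[\ell_{ij}^{-k}]$. We let $SL(\Lambda)$ act on $\C^2$ by $(g\ell)(gw)=\ell(w)$.

\begin{proposition}
If $\ell(w_{ij})\ne0$ for all $i\ne j$, then \eqref{cop} defines a homomorphism $\Delta_\ell(w):\D\to\D^{\ot r}((\eps))$, which depends only on the class of $\ell$ in $\mathbb P(\Lambda)$. For $X\in\g$ or $X=\rho$, and any polynomial $f$,
\begin{equation}\label{prim}
\Delta_\ell\big(X(f(\eps\ell))\big)=\sum_iX\big(f(\ell(w_i)+\eps\ell)\big)_i .
\end{equation}
\end{proposition}

\begin{proof}
For $\ell=u$, use Lemma \ref{copA}, the equality $\D=\A$ and \eqref{iota}. The formulas \eqref{cop} are homogeneous of degree $0$ in $\ell$ and satisfy
\begin{equation}\label{equiv}
g^{\ot r}\circ\Delta_\ell(w)\circ g^{-1}=\Delta_{g\ell}(gw)\qquad(g\in SL(\Lambda)).
\end{equation}
The general case follows.
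\end{proof}

\subsection{The universal $R$-matrix}

Assume that $\omega\ne0$. By Proposition \ref{exist}, this excludes only $\mf{osp}_{2n+4|2n}$ and, for $\mf{sl}_{m|n}$, the two lines $t=0$ and $t=\kappa(m-n)$. Set
\[
\Theta_\ell=\sum_{i<j}\Theta_\ell^{ij},\qquad\Theta^{ij}_\ell=\kappa\big(\Omega-\omega^{-1}\rho\ot\rho\big)[\ell_{ij}^{-2}]\in\eps^2\D^{\ot r}[[\eps]].
\]
This is homogeneous of degree $-2$ in $\ell$. So $\Theta_\ell\langle\ell,d\ell\rangle$ is a one-form on $\mathbb P(\Lambda)$, with poles only at the points $b_{ij}$ defined by $\ell(w_{ij})=0$. For a path $\ell(s)$, $0\le s\le1$, from $\ell$ to $\ell'$ that avoids these points, write $\Theta(s)\,ds$ for the pull-back of this form and define
\begin{equation}\label{dyson}
\R_{\ell',\ell}(w)=\sum_{k\ge0}\ \int_{1>s_1>\dots>s_k>0}\Theta(s_1)\cdots\Theta(s_k)\,ds_1\cdots ds_k .
\end{equation}
Each coefficient of a power of $\eps$ is a finite sum of integrals with values in a finite-dimensional subspace of $\D^{\ot r}$. As a function of $\ell'$, the series is the solution of
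\begin{equation}\label{ode}
d\R=\Theta_{\ell'}\langle\ell',d\ell'\rangle\,\R,\qquad\R_{\ell,\ell}=1 .
\end{equation}

To state the compatibility with fusion, take a second configuration $w'=(w'_1,\dots,w'_{r'})$ and a second variable $\eps'$. We mark with a prime the objects built from $w'$ and $\eps'$. Put
\[
w\circ w'=\Big(w_1+\frac\eps{\eps'}w'_1,\ \dots,\ w_1+\frac\eps{\eps'}w'_{r'},\ w_2,\ \dots,\ w_r\Big).
\]
Rational functions of $w\circ w'$ are to be expanded at $\eps/\eps'=0$.

\begin{theorem}\label{main}
Suppose that $\omega\ne0$, and let $r\ge2$.
\begin{enumerate}
\item The series $\R_{\ell',\ell}(w)$ does not depend on the path. Its coefficient of $\eps^k$ is a rational function of $w$, homogeneous of degree $-k$, and regular wherever all $\ell(w_{ij})$ and $\ell'(w_{ij})$ are non-zero. We have
\[
\R_{\ell',\ell}(w)=1+\eps^2\kappa\langle\ell,\ell'\rangle\sum_{i<j}\frac{\Omega_{ij}-\omega^{-1}Z_iZ_j}{\ell(w_{ij})\,\ell'(w_{ij})}+O(\eps^3).
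\]
\item For all $f\in\D$,
\[
\Delta_{\ell'}(f)=\R_{\ell',\ell}\,\Delta_\ell(f)\,\R_{\ell',\ell}^{-1}.
\]
Any invertible element of $\D^{\ot r}((\eps))$ with this property is $\R_{\ell',\ell}$ times a central element.
\item We have $\R_{\ell'',\ell'}\R_{\ell',\ell}=\R_{\ell'',\ell}$. Moreover, $\R$ is equivariant under $SL(\Lambda)$ and under simultaneous permutations of the points and the tensor factors.
\item In $\D^{\ot(r+r'-1)}((\eps'))((\eps))$ we have
\begin{align*}
\Delta_\ell(w\circ w')&=(\Delta'_\ell\ot\id)\circ\Delta_\ell(w),\\
\R_{\ell',\ell}(w\circ w')&=(\R'_{\ell',\ell}\ot1)\cdot(\Delta'_\ell\ot\id)\big(\R_{\ell',\ell}(w)\big).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
Let $M_1,\dots,M_r$ be $\D$-modules. The open sets on which all $\ell(w_{ij})$ are non-zero cover the configuration space of $r$ distinct points of $\C^2$. Over each of them, $\Delta_\ell$ makes $(M_1\ot\dots\ot M_r)((\eps))$ a family of $\D$-modules. By parts 1 to 3, these families glue to one over the whole configuration space. By part 4, the result is associative.

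For $r=2$ and $\kappa\neq0$, the coefficient of $\eps^2$ in $\R_{v,u}$ is a non-zero tensor times $1/(u(w_{12})v(w_{12}))$. This function represents a non-zero class in $H^1(\C^2\setminus0,\mathcal O)$, so the gluing is not trivial.
\end{remark}

We prepare the proof with two lemmas.

\begin{lemma}\label{flow}
For all $f\in\D$, we have $d\Delta_\ell(f)=[\Theta_\ell,\Delta_\ell(f)]\,\langle\ell,d\ell\rangle$.
\end{lemma}

\begin{proof}
By \eqref{equiv}, it suffices to differentiate along $\ell=u+sv$ at $s=0$. Let $E^{(r)}=\sum_iE_i$ and $\partial_w=\sum_iv(w_i)\,\partial/\partial u(w_i)$. Differentiating \eqref{equiv} for $g=\exp(sE)$ gives
\begin{equation}\label{d1}
\partial_s\Delta_{u+sv}\big|_{s=0}=(E^{(r)}+\partial_w)\circ\Delta_u-\Delta_u\circ E .
\end{equation}

Since $\omega\ne0$, we have $a\ne0$ and $\pi_NE=\ad(H_N)\pi_N$. Let $\Pi_i$ be the sum of the variables $p$ in the $i$-th group of particles. As $\zeta/a=\zeta^2/\omega$, formula \eqref{ham} gives, up to a scalar,
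\[
\iota_w(H_N)=\sum_iH_{N_i}+\sum_i\frac{v(w_i)}{\eps a}\,\Pi_i-(\pi_{N_1}\ot\dots\ot\pi_{N_r})(\Theta_u).
\]
Also $(\eps a)^{-1}\ad(\Pi_i)\circ\iota_w=\partial\iota_w/\partial u(w_i)$, as one sees on the generators of $P_N$. By \eqref{iota} and faithfulness,
\[
\Delta_u\circ E=(E^{(r)}+\partial_w-\ad\Theta_u)\circ\Delta_u .
\]
Substituting this in \eqref{d1} proves the lemma.
\end{proof}

Lemma \ref{flow} and \eqref{ode} imply the intertwining property in part 2 of the theorem, for any choice of path. Indeed, both sides solve the same differential equation with the same initial value, and the solution is unique because $\Theta=O(\eps^2)$.

The next lemma says that no logarithms occur in \eqref{dyson}. It is reminiscent of the trivial monodromy conditions of the bispectral problem \cite{DG,CFV}, but here the independent variable is the time of the Calogero-Moser flow and no integrality of the coupling is needed.

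\begin{lemma}\label{mono}
The equation \eqref{ode} has trivial monodromy.
\end{lemma}

\begin{proof}
For $r=2$, the complement of $b_{12}$ is simply connected. Let $r\ge3$. The monodromy along a fixed loop is continuous in $w$, so we may assume that the points $b_{ij}$ are pairwise distinct. By symmetry, it suffices to show that the local monodromy at $b=b_{12}$ is trivial.

Fix $\ell_0\ne b$, and let $G(\ell)=\R_{\ell,\ell_0}(w_1,w_2)$ be the two-point series, placed in the first two factors. It is single-valued away from $b$. The gauge transformation by $G$ replaces $\Theta_\ell$ by $G^{-1}(\Theta_\ell-\Theta_\ell^{12})G$. We show that every coefficient of this series is holomorphic at $b$, which proves the lemma. We use a holomorphic lift of $\ell$ to $\Lambda$ near $b$.

The terms $\Theta_\ell^{ij}$ with $i,j\ge3$ commute with $G$ and are holomorphic at $b$. For $k\ge3$, the sum $\Theta_\ell^{1k}+\Theta_\ell^{2k}$ is a linear combination of series
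\[
\sum_{j\ge0}(j+1)\,\eps^{j+2}\,X\langle f_j\rangle\,Y(\ell^j)_k,\qquad f_j(y)=(y-\ell(w_k))^{-j-2},
\]
where $X,Y\in\g$ or $X=Y=\rho$, and
\[
X\langle f\rangle=X\big(f(\ell(w_1)+\eps\ell)\big)_1+X\big(f(\ell(w_2)+\eps\ell)\big)_2 ,
\]
expanded in powers of $\eps$. So it suffices to treat $G^{-1}X\langle f_j\rangle G$.

Let $\mathcal O_b$ be the local ring at $b$ and fix $M\geq1$. The functions $\ell(w_{1k})$ and $\ell(w_{2k})$ are units of $\mathcal O_b$. Hence $y-\ell(w_k)$ is invertible in $\mathcal O_b[y]$ modulo $(y-\ell(w_1))^M(y-\ell(w_2))^M$, and $f_j$ is congruent to a polynomial $q\in\mathcal O_b[y]$. Then $X\langle f_j\rangle\equiv X\langle q\rangle$ modulo $\eps^M$. By \eqref{prim} and the intertwining property for two points,
\[
G^{-1}X\langle q\rangle G=G^{-1}\Delta_\ell\big(X(q(\eps\ell))\big)G=\Delta_{\ell_0}\big(X(q(\eps\ell))\big).
\]
The right-hand side is holomorphic at $b$, because $\Delta_{\ell_0}$ does not depend on $\ell$. Since $M$ is arbitrary, we are done.
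\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Independence of the path is Lemma \ref{mono}. Part 3 follows from it and from the equivariance of $\Theta$.

Let $\R_k$ be the coefficient of $\eps^k$. It is homogeneous of degree $-k$ in $w$ by \eqref{dyson}. By \eqref{ode} and induction on $k$, the form $d\R_k$ is rational in $\ell'$, $\ell$ and $w$, with poles in $\ell'$ only at the $b_{ij}$. It has no residues, by Lemma \ref{mono}. Partial fractions show that $\R_k$ is rational. Integrating along a fixed path shows that it is holomorphic near any $w$ at which all $\ell(w_{ij})$ and $\ell'(w_{ij})$ are non-zero, so it is regular there. The leading term comes from
\[
\int_\ell^{\ell'}\frac{\langle\ell,d\ell\rangle}{\ell(w_{ij})^2}=\frac{\langle\ell,\ell'\rangle}{\ell(w_{ij})\,\ell'(w_{ij})}.
\]
This proves part 1.

For the uniqueness in part 2, we may take $\ell=u$. Let $Y\in\D^{\ot r}((\eps))$ commute with $\Delta_u(\D)$. Given $i$, $k$ and $M$, choose a polynomial $f(y)$ that is congruent to $(y-u(w_i))^k$ modulo $(y-u(w_i))^M$ and divisible by $(y-u(w_j))^M$ for $j\ne i$. By \eqref{prim}, $\Delta_u(x(f(\eps u)))\equiv\eps^kx(u^k)_i$ modulo $\eps^M$. Letting $M$ grow, we see that $Y$ commutes with all $x(u^k)_i$. By \eqref{cop} it commutes with $\sum_jx(v)_j$, hence with $[y_i,\sum_jx(v)_j]=[y,x](v)_i$. These elements generate $\D^{\ot r}$, so $Y$ is central.

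It remains to prove part 4. By \eqref{prim}, the map $\Delta'_\ell\ot\id$ sends $(X\ot Y)[\ell_{1j}^{-k}]$ to the sum of the $r'$ corresponding series for $w\circ w'$. This gives the first identity on generators. It also gives
\[
\Theta_\ell(w\circ w')=\Theta'_\ell\ot1+(\Delta'_\ell\ot\id)\,\Theta_\ell(w).
\]
The coefficient of $\eps^k$ in $\Theta$, and hence in $\R$, has a pole of order at most $k$ at $\eps/\eps'=0$. So both sides of the second identity are power series in $\eps$ whose coefficients are Laurent series in $\eps'$.

Let $Y$ be the right-hand side, regarded as a function of $\ell'$. By \eqref{ode}, and by part 2 for $w'$,
\[
dY=\Big(\Theta'_{\ell'}\ot1+(\Delta'_{\ell'}\ot\id)\,\Theta_{\ell'}(w)\Big)\langle\ell',d\ell'\rangle\,Y=\Theta_{\ell'}(w\circ w')\,\langle\ell',d\ell'\rangle\,Y .
\]
The left-hand side solves the same equation, and both sides equal $1$ at $\ell'=\ell$. The coefficient of the equation is $O(\eps'^2)+O(\eps^2)$. Induction on the power of $\eps$, and then on the power of $\eps'$, shows that the two sides are equal.
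\end{proof}

The hypothesis of the theorem cannot be removed. Since $\rho(v^k)=E^k\rho(u^k)/k!$, we have $\pi_N\rho(v^k)=\zeta\,\delta^k(\sum z_i^k)/k!$. In particular, for any value of $a$,
\begin{equation}\label{rho2}
\pi_N\rho(v^2)=\zeta\Big(\sum_ip_i^2+2\kappa\sum_{i<j}\frac{\zeta-a\Omega_{ij}}{z_{ij}^2}\Big).
\end{equation}

\begin{proposition}\label{sharp}
If $\omega=0$ and $\kappa\ne0$, then $\Delta_u(w_1,w_2)$ and $\Delta_v(w_1,w_2)$ are not conjugate by any invertible element of $\D^{\ot2}((\eps))$.
\end{proposition}

\begin{proof}
Here $a=0$, so $W_N$ is central in $P_N$. By faithfulness and $SL(\Lambda)$-equivariance, every $\rho(\ell^k)$ is central in $\D$. By \eqref{prim}, the element $\Delta_v(\rho(v^2))$ is central. But \eqref{iota} and \eqref{rho2} give
\[
\Delta_u(\rho(v^2))-\Delta_v(\rho(v^2))=2\kappa\,(\rho\ot\rho)[u_{12}^{-2}]=2\kappa\eps^2\,\frac{Z\ot Z}{u(w_{12})^2}+O(\eps^3),
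\]
which is not zero.
\end{proof}

\section{Spin Calogero-Moser systems}

Let $\omega\ne0$ and write $p_i=a\,\partial/\partial z_i$. For $\mf{osp}_{M|2n}$ and $V=\C(M|2n)$, the Hamiltonian \eqref{ham} is a multiple of
\[
-\sum_i\frac{\partial^2}{\partial z_i^2}+\sum_{i\ne j}\frac{c\,(c-\Omega_{ij})}{z_{ij}^2},\qquad c=\frac2{M-2n-4}.
\]
Cramp\'e \cite{Cr} and Oshima \cite{Os} found that this operator has a current algebra symmetry at this value of $c$, and the computation of its eigenfunctions is posed as a problem in \cite{Cr}. At the level of formal series, the $R$-matrix solves this problem, and does so for every $\g$.

\begin{theorem}\label{CM}
Set $I_k=\zeta^{-1}\pi_N\rho(v^k)$.
\begin{enumerate}
\item The operators $I_k$ commute with each other and with $\pi_N(\g[v])$. We have $I_2=2aH_N$, and $I_k=\sum_ip_i^k$ up to terms of lower order.
\item There is a series $\psi=1+\sum_{k\ge2}\psi_k(z,\lambda)$, where $\psi_k\in B^{\ot N}[z,\lambda,z_{ij}^{-1},(\lambda_i-\lambda_j)^{-1}]$ is homogeneous of degree $-k$, such that $\Psi=\psi\exp(\sum\lambda_iz_i/a)$ satisfies
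\[
I_k\Psi=\Big(\sum_i\lambda_i^k\Big)\Psi,\qquad\pi_N(x(v^k))\,\Psi=\Psi\sum_ix_i\lambda_i^k\qquad(k\geq0,\ x\in\g).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By faithfulness, the elements $\rho(u^k)$ commute with each other and with $\g[u]$. Applying an element of $SL(\Lambda)$ gives the same statement for $v$. The rest of part 1 follows from \eqref{rho2} and from $I_k=\delta^k(\sum z_i^k)/k!$.

For part 2, take $r=N$, $w_i=(z_i^0,\lambda_i)$ and $W=\pi_1^{\ot N}(\R_{u,v}(w))$. By Theorem \ref{main}, \eqref{iota} and \eqref{prim},
\[
\iota_w(I_k)\,W=W\sum_i(p_i+\lambda_i/\eps)^k,\qquad\iota_w\big(\pi_N(x(v^k))\big)\,W=W\sum_ix_i(p_i+\lambda_i/\eps)^k .
\]
Apply both identities to the constant function $1$. The derivations $\partial/\partial z_i-\eps\,\partial/\partial z_i^0$ annihilate $\pi_1^{\ot N}(\Theta_\ell)$, hence also $W$ and $W\cdot1$. So $W\cdot1$ is the Taylor expansion in $z$ of a series $\psi(z+z^0/\eps,\lambda/\eps)$. By part 1 of Theorem \ref{main}, $\psi$ has the stated form. Shifting $p_i$ by $\lambda_i$ amounts to conjugating by $\exp(\sum\lambda_iz_i/a)$, so setting $z=0$ gives the two equations.
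\end{proof}

\end{document}
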